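\documentclass[12pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}[section]
\newcommand{\A}{\alpha}
\newcommand{\B}{\beta}
\newcommand{\G}{\gamma}
\newcommand{\E}{\varepsilon}
\newcommand{\W}{\omega}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Homeo}{\mathrm{Homeo}}

\begin{document}

\begin{center}\LARGE A Two-Homogeneous Indecomposable Continuum\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}\textbf{\large Abstract}\end{center}
\noindent
We construct in ZFC an indecomposable Hausdorff continuum whose homeomorphism group is transitive on ordered pairs of distinct points. In particular it is homogeneous and has exactly one composant. The example is first countable, chainable and hereditarily indecomposable, and embeds as a weakly compact subset of a Hilbert space. Its nondegenerate proper subcontinua are metric pseudo-arcs, and every homeomorphism between two of them extends to the whole space. Thus Ungar's theorem that two-homogeneous metric continua are locally connected fails for first countable continua.

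\section{Introduction}

An indecomposable metric continuum has $\mathfrak c$ composants \cite{Maz}. Even when it is homogeneous, its pairs of points are therefore of two kinds. Some lie in a proper subcontinuum and some do not. More generally Ungar \cite{Ungar} proved that a metric continuum whose homeomorphisms act transitively on pairs must be locally connected.

Bellamy \cite{Bellamy} discovered that a non-metric indecomposable continuum can have a single composant. Following Anderson \cite{And} we call such spaces \textit{Bellamy continua}. The examples in \cite{Bellamy,And} come from gluing together two quite different composants, and Anderson's is designed so that one point differs from all the others. The remainder of the half-line is consistently another example \cite{Blass}. On the hereditarily indecomposable side, Smith constructed a continuum with two composants \cite{Smith2}, and a homogeneous non-metric pseudo-arc \cite{SmithP}, which has many composants. We know of no earlier Bellamy continuum that is homogeneous, and of none that is first countable.

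Here we show a Bellamy continuum can be both, and can be more symmetric than any indecomposable metric continuum. Our example $X$ is the union of an increasing $\W_1$-chain of pseudo-arcs. Theorem \ref{main} says $X$ is first countable and every homeomorphism between proper subcontinua extends to $X$. Theorem \ref{finite} says a bijection between finite subsets extends to a homeomorphism exactly when it preserves the weak cut relation. In particular any ordered pair of distinct points can be moved to any other. Theorem \ref{hilbert} places $X$ in a Hilbert space.

The frame of the construction is Bellamy's inverse system of metric continua and retractions, also used in \cite{And}. Two things are added. First we choose the composants at limit stages as one chooses the levels of an Aronszajn tree. This makes Bellamy's second composant empty. Second we extend all $\mathfrak c$ homeomorphisms of each stage through the later stages, although one step can only handle countably many. This is possible because the extensions can be chosen to have only countably many restrictions to each continuum that the next step uses. The step itself rests on a projective back-and-forth argument in the manner of Irwin and Solecki \cite{IS} and Kubi\'s \cite{Kubis}, applied to finite strings of pseudo-arcs.

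\section{Terminology and Notation}

A \textit{continuum} is a nonempty compact connected Hausdorff space. All maps are continuous. A continuum is \textit{indecomposable} to mean each proper subcontinuum is nowhere dense. It is \textit{hereditarily indecomposable} to mean any two subcontinua that meet are nested. It is \textit{chainable} to mean each open cover is refined by an open cover $U_1,\ldots,U_n$ in which $U_i$ meets $U_j$ only for $|i-j|\le1$. The last two properties pass to limits of surjective inverse systems. A subcontinuum $A$ is \textit{terminal} to mean each subcontinuum that meets $A$ is nested with $A$.

The \textit{composant} of a point is the union of the proper subcontinua through it. The composants of a nondegenerate indecomposable continuum are dense and partition it. For distinct points $a,b,c$ we write $[a,b,c]$, and say $b$ \textit{weakly cuts} $a$ from $c$, to mean each subcontinuum containing $a$ and $c$ contains $b$.

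A \textit{pseudo-arc} is a nondegenerate chainable hereditarily indecomposable metric continuum. The subcontinua through a given point of a pseudo-arc form an arc in the Hausdorff metric. We use the following published results. The survey \cite{LewisS} gives background.

\begin{enumerate}[label=(P\arabic*)]
\item (Bing \cite{Bing48,Bing51}) All pseudo-arcs are homeomorphic. Nondegenerate subcontinua and nondegenerate monotone images of pseudo-arcs are pseudo-arcs. A pseudo-arc has arbitrarily fine chain covers running between any two given points of different composants.

\item (Lehner \cite{Lehner}) Let $A_1,\ldots,A_n$ be proper subcontinua in distinct composants of a pseudo-arc $P$, and let $A'_1,\ldots,A'_n$ be the same for $P'$. Any homeomorphisms $A_k\to A'_k$ have a common extension to a homeomorphism $P\to P'$.

\item (Lewis \cite{Lewis}) The pseudo-arc has a non-identity homeomorphism that is the identity on a nonempty open set.

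\item If $P$ is a chainable metric continuum, each subcontinuum of $P\times P$ whose two projections are nested meets the diagonal. Conversely (Hoehn and Oversteegen \cite{HO}) a nondegenerate hereditarily indecomposable metric continuum $P$ is a pseudo-arc if each subcontinuum of $P\times P$ with equal projections meets the diagonal.

\item (Mountain climbing \cite{Whit}) Suppose $\phi_1,\phi_2:[0,1]\to[0,1]$ are piecewise strictly monotone and fix $0$ and $1$. There are maps $m_1,m_2$ of the same kind with $\phi_1m_1=\phi_2m_2$.

\item (Crooked maps; see \cite{Bing48,LewisS}) For each $\E>0$ there is a map $c$ of the kind in (P5) with this property: whenever the closed intervals $J,J'$ meet, one of $c(J),c(J')$ lies in the $\E$-neighbourhood of the other.
\end{enumerate}

For a compact metric space $P$ the group $\Homeo(P)$ is Polish under uniform convergence. A continuous surjective homomorphism between Polish groups is open \cite{BK}.

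\begin{definition}
An \textit{exhaustion} of the pseudo-arc $P$ is a strictly increasing sequence $(K_n)_{n<\W}$ of nondegenerate proper subcontinua with dense union. A family $\mathcal F\subset\Homeo(P)$ is \textit{tame} for this exhaustion to mean there is a number $N$, called a \textit{threshold}, such that for each $n\ge N$ we have $h(K_n)=K_n$ for all $h\in\mathcal F$, and $\{h|K_n:h\in\mathcal F\}$ is countable.
\end{definition}

A proper subcontinuum that meets $\bigcup_nK_n$ is nested with all large $K_n$ and cannot contain them all. Hence it lies in one of them. In particular $\bigcup_nK_n$ is a composant.

\section{The Successor Stage}\label{succ}

We build by recursion an increasing family of pseudo-arcs $X(\A)$, for $\A<\W_1$, and retractions $f^\A_\B:X(\A)\to X(\B)$ that form an inverse system. Write $H(\G)=\Homeo(X(\G))$. By the end of stage $\A$ the following will have been chosen.

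\begin{enumerate}[label=(\roman*)]
\item An exhaustion $(K^\A_n)$ of $X(\A)$. Its union is called $C(\A)$.
\item For each $\xi<\A$ a map $d_\xi:X(\xi+1)\to[0,1]$ with zero set $X(\xi)$. We also write $d_\xi$ for $d_\xi f^\A_{\xi+1}$.
\item For each $\G<\A$ and $h\in H(\G)$ an extension $h_\A\in H(\A)$ of $h$.
\end{enumerate}

\begin{definition}
A \textit{request} is a tuple $(\B,n,\E,F)$ with $\B<\W_1$ and $n<\W$, with $\E>0$ rational, and with $F\subset\B$ finite. An \textit{answer} at stage $\A>\B$ is a map $s:K^\B_m\to C(\A)$, for some $m\ge n$, such that
\begin{enumerate}[label=(\arabic*)]
\item $f^\A_\B s=\id$;
\item $d_\xi s<\E$ whenever $\B\le\xi<\A$;
\item $h_\B(K^\B_m)=K^\B_m$ and $h_\A s=sh_\B$ whenever $\G\in F$ and $h\in H(\G)$.
\end{enumerate}
\end{definition}

We maintain four conditions at each stage $\A$.

\begin{enumerate}[label=(\alph*)]
\item For $\B<\A$ we have $X(\B)\cap C(\A)=\varnothing$ and $f^\A_\B\big(X(\A)-X(\B)\big)\subset C(\B)$.
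\item For each $n$ and $\E>0$, only finitely many $\xi<\A$ have $\max d_\xi(K^\A_n)\ge\E$.
\item For $\G<\A$ the family $\{h_\A:h\in H(\G)\}$ is tame. For $\G<\B<\A$ and $h\in H(\G)$ the map $h_\A$ extends $h_\B$, and $f^\A_\B h_\A=h_\B f^\A_\B$.
\item Each request with $\B<\A$ has an answer at stage $\A$.
\end{enumerate}

Condition (a) is Bellamy's. Condition (b) will force every point of the final limit into some $X(\A)$. Condition (c) supplies the homeomorphisms and Condition (d) carries the recursion past limit ordinals.

Let $X(0)$ be any pseudo-arc with any exhaustion. The successor stage needs two lemmas. The first is proved in Section \ref{strings}.

\begin{lemma}[Joining Lemma]\label{join}
Let the metric continuum $W=A\cup B$ be a union of two pseudo-arcs whose intersection is a nondegenerate continuum. Let $r:W\to B$ be a retraction. Let $\mathcal G$ be a countable set of homeomorphisms of $W$ that map each of $A$ and $B$ onto itself, and $\mathcal H$ a countable set of homeomorphisms of $B$.

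There are a pseudo-arc $Y$, a map $\pi:Y\to W$, and embeddings $i:A\to Y$ and $j:B\to Y$ with disjoint images, such that $\pi i=\id$ and $\pi j=\id$ and the following hold.
\begin{enumerate}[label=(\arabic*)]
\item For each $g\in\mathcal G$ some $\hat g\in\Homeo(Y)$ has $\pi\hat g=g\pi$ and $\hat gi=ig$ and $\hat gj=jg$.
\item For each $h\in\mathcal H$ some $\hat h\in\Homeo(Y)$ has $r\pi\hat h=hr\pi$ and $\hat hj=jh$.
\end{enumerate}
\end{lemma}

The second lemma lets countably many lifts serve for $\mathfrak c$ homeomorphisms. It is the reason we do not need the Continuum Hypothesis.

\begin{lemma}\label{tame}
Let $(K_n)$ be an exhaustion of the pseudo-arc $P$, and $A$ a nondegenerate subcontinuum disjoint from $\bigcup_nK_n$. There is a tame family that includes an extension of each homeomorphism of $A$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the closed subgroup of $\Homeo(P)$ that preserves $A$ and every $K_m$. Let $\Gamma_n\subset\Gamma$ be the closed subgroup fixing $K_n$ pointwise. Write $\rho:\Gamma\to\Homeo(A)$ for restriction. We first show each $\rho|\Gamma_n$ is surjective.

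By (P3) take $\theta\ne\id$ that is the identity on a nonempty open set $U$. If a subcontinuum $L$ meets $U$, then $L$ and $\theta(L)$ are nested and have the same intersection with $U$. The smaller has interior in the larger, and so $\theta(L)=L$. Choose a nondegenerate subcontinuum $M$ disjoint from $\theta(M)$. Some proper subcontinuum contains $M$ and meets $U$, and it also contains $\theta(M)$. Thus the smallest subcontinuum $N$ containing $M\cup\theta(M)$ is proper. By minimality $M$ and $\theta(M)$ lie in different composants of $N$. Choose a nondegenerate proper subcontinuum $K\subset U$ outside the composant of $P$ that contains $N$.

Let $\psi:A_1\to A_2$ be a homeomorphism between disjoint nondegenerate subcontinua of the composant containing $A$. Let $N'$ be the smallest subcontinuum containing $A_1\cup A_2$. Choose a homeomorphism $t:M\to A_1$ and extend it by $\psi t\theta^{-1}$ on $\theta(M)$. By (P2) extend $t$ to a homeomorphism $N\to N'$, and then to a homeomorphism of $P$ with $t(K)=K_n$. Now $t\theta t^{-1}$ extends $\psi$ and is the identity on a neighbourhood of $K_n$. By the last paragraph it preserves every $K_m$. Each homeomorphism of $A$ is a composition of two maps such as $\psi$. Hence $\rho|\Gamma_n$ is surjective, and therefore open.

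Fix a complete compatible metric on $\Gamma$ and countable dense sets $D_n\subset\Gamma_n$. Given $\phi\in\Homeo(A)$ we choose $a_n\in D_n$ and $b_n\in\Gamma_n$ so that each
$$g_n=a_0a_1\cdots a_{n-1}b_n$$
has $\rho(g_n)=\phi$. Start with any $b_0\in\Gamma_0$ that extends $\phi$. Given $b_n$, take $a_n$ close to $b_n$. Then $\rho(a_n^{-1}b_n)$ is close to the identity. By openness it equals $\rho(b_{n+1})$ for some $b_{n+1}\in\Gamma_{n+1}$ close to the identity. So we can make $g_{n+1}$ lie within $2^{-n}$ of $g_n$.

The limit $g\in\Gamma$ extends $\phi$. It agrees with $a_0\cdots a_{n-1}$ on $K_n$, and there are only countably many such products.
\end{proof}

Suppose stage $\A$ is complete. Write $K_n=K^\A_n$. For each $\G<\A$ fix a threshold $n_\G\ge1$ for $\{h_\A:h\in H(\G)\}$.

We construct pseudo-arcs $Y_n$ with maps $r_n:Y_n\to K_n$ and $j_n:K_n\to Y_n$ such that $r_nj_n=\id$. For $h\in H(\G)$ and $n\ge n_\G$ we also construct $h^n\in\Homeo(Y_n)$ with
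\begin{equation}
r_nh^n=h_\A r_n\qquad\text{and}\qquad h^nj_n=j_nh_\A.\tag{\dag}
\end{equation}
Here $n$ is an index and not a power. For each $n$ there will be only countably many distinct maps $h^n$.

Put $Y_0=K_0$ and $r_0=j_0=\id$. Given $Y_n$, form $W$ from disjoint copies of $A=Y_n$ and $B=K_{n+1}$ by identifying $j_n(x)$ with $x$ for $x\in K_n$. Let $r=r_n\cup\id$. Put
\begin{align*}
\mathcal G&=\{h^n\cup(h_\A|K_{n+1}):\G<\A,\ n_\G\le n,\ h\in H(\G)\},\\
\mathcal H&=\{h_\A|K_{n+1}:\G<\A,\ n_\G=n+1,\ h\in H(\G)\}.
\end{align*}
The members of $\mathcal G$ are well defined by $(\dag)$. Both sets are countable by tameness. Lemma \ref{join} gives a pseudo-arc $Y_{n+1}$ and maps
$$\pi_n:Y_{n+1}\to W,\qquad i_n:Y_n\to Y_{n+1},\qquad j_{n+1}:K_{n+1}\to Y_{n+1}.$$
Put $r_{n+1}=r\pi_n$. Fix one lift for each member of $\mathcal G$ and one for each member of $\mathcal H$, and use these as the maps $h^{n+1}$. Then $(\dag)$ holds at $n+1$.

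Let $W_n$ be obtained from disjoint copies of $X(\A)$ and $Y_n$ by identifying $j_n(x)$ with $x$ for $x\in K_n$. Extend $\pi_n$ by the identity on $X(\A)$ to a surjection $W_{n+1}\to W_n$. Define
$$X(\A+1)=\varprojlim W_n.$$
Identify $X(\A)$ with the sequences that are constant with value in $X(\A)$. The projection onto $W_0=X(\A)$ is the retraction $f^{\A+1}_\A$. The other bonding maps are defined by composition.

\begin{claim}\label{ispseudo}
$X(\A+1)$ is a pseudo-arc.
\end{claim}

\begin{proof}
Write $P=X(\A+1)$ and $A=X(\A)$. We first show $A$ is terminal. Suppose the subcontinuum $M$ meets both $A$ and $P-A$. For large $n$ its projection $M_n\subset W_n$ meets both $A$ and $Y_n-K_n$. By boundary bumping $M_n\cap Y_n$ has a component that meets both $K_n$ and $Y_n-K_n$. That component contains $K_n$. Projecting down, we see every $M_m$ contains every $K_n$ and hence contains $A$. Thus $A\subset M$.

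The quotient $P/A$ is the limit of the surjective sequence of spaces $Y_n/K_n$. By (P1) it is a pseudo-arc. Each subcontinuum of $P$ either lies in $A$ or is the full preimage of a subcontinuum of $P/A$. It follows that $P$ is hereditarily indecomposable.

Let $Z\subset P\times P$ be a subcontinuum with equal projections. By (P4) it suffices to show $Z$ meets the diagonal, and we may assume $Z\not\subset A\times A$. The image of $Z$ in $(P/A)^2$ meets the diagonal. So either $Z$ meets the diagonal or $Z$ meets $A\times A$. In the second case let $Z_0$ be a component of $Z\cap(A\times A)$. It is the intersection of a decreasing sequence of strictly larger subcontinua of $Z$. Each of these has a projection that leaves $A$ and so contains $A$. Hence one projection of $Z_0$ equals $A$. By (P4) the continuum $Z_0$ meets the diagonal.
\end{proof}

Let $e_n:Y_n\to X(\A+1)$ be the embedding whose coordinates from the $n$th onwards are
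$$y,\quad i_n(y),\quad i_{n+1}i_n(y),\quad\ldots$$
Then $e_{n+1}i_n=e_n$ and $f^{\A+1}_\A e_n=r_n$. Put $K^{\A+1}_n=e_n(Y_n)$. Choose any map $d_\A$ as in (ii).

\begin{claim}\label{ab}
The sets $K^{\A+1}_n$ form an exhaustion, and Conditions (a) and (b) hold at $\A+1$. Moreover $f^{\A+1}_\A$ sends each compact subset of $X(\A+1)-X(\A)$ into some $K^\A_n$.
\end{claim}

\begin{proof}
The images of $i_n$ and $j_{n+1}$ are disjoint. So the sets $K^{\A+1}_n$ strictly increase and miss $X(\A)$. For $m\ge n$ the projection of $K^{\A+1}_m$ to $W_n$ is $Y_n\cup K_m$. Hence their union is dense.

The open sets $\{z:z_n\notin X(\A)\}$ increase with $n$ and cover $X(\A+1)-X(\A)$. The $n$th is sent into $K_n$. This proves the last sentence of the claim, and (a) for $\B=\A$. For $\B<\A$ apply (a) at stage $\A$, noting that $C(\A)\subset X(\A)-X(\B)$. Condition (b) follows from $f^{\A+1}_\A(K^{\A+1}_n)=K^\A_n$.
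\end{proof}

\begin{claim}
The maps $h_{\A+1}$ can be chosen so that Conditions (c) and (d) hold at $\A+1$.
\end{claim}

\begin{proof}
Let $\G<\A$ and $h\in H(\G)$. For $n\ge n_\G$ the homeomorphisms $h_\A\cup h^n$ of $W_n$ commute with the bonding maps, by Lemma \ref{join}(1). Let $h_{\A+1}$ be their limit. It extends $h_\A$, and $(\dag)$ gives $f^{\A+1}_\A h_{\A+1}=h_\A f^{\A+1}_\A$. For $n\ge n_\G$ we have $h^{n+1}i_n=i_nh^n$ and so $h_{\A+1}e_n=e_nh^n$. Hence the family for $\G$ is tame.

For $h\in H(\A)$ obtain $h_{\A+1}$ from Lemma \ref{tame}, which applies by Claims \ref{ispseudo} and \ref{ab}. This proves (c).

For (d) consider $s_n=e_nj_n:K_n\to C(\A+1)$. We have $f^{\A+1}_\A s_n=\id$. For $\G<\A$ and $h\in H(\G)$ and $n\ge n_\G$ we have $h_{\A+1}s_n=s_nh_\A$. The first $n$ coordinates of each $s_n(x)$ lie in $X(\A)$, so compactness gives $d_\A s_n\to0$ uniformly. Thus a request with $\B=\A$ is answered by $s_n$ for large $n$. If $\B<\A$, take an answer $s$ at stage $\A$. Its image lies in some $K_n$, and $s_ns$ is an answer at stage $\A+1$ for large $n$.
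\end{proof}

\section{The Limit Stage}

Let $\lambda<\W_1$ be a limit ordinal and suppose the earlier stages are complete. Put $X(\lambda)=\varprojlim\{X(\A);f^\A_\B:\B\le\A<\lambda\}$, and let the maps $f^\lambda_\B$ be the projections. This is a pseudo-arc. Identify $X(\B)$ with the threads that are constant from $\B$ onwards. For $\G<\lambda$ and $h\in H(\G)$ let $h_\lambda$ be the limit of the maps $h_\A$ for $\G<\A<\lambda$. The work lies in choosing the exhaustion.

List all requests with first entry below $\lambda$ as $R_k=(\B_k,n_k,\E_k,F_k)$ for $k<\W$. Choose $\A_0<\A_1<\cdots$ cofinal in $\lambda$ with $\A_k>\B_k$. Let $t_k$ answer $R_k$ at stage $\A_k$. Put
$$\E'_k=\min\{\E_0,\ldots,\E_k\},\qquad F'_k=F_0\cup\cdots\cup F_k.$$
Then $\E'_k\to0$ and the sets $F'_k\subset\A_k$ increase to $\lambda$.

Recursively let $s_k:L_k\to C(\A_{k+1})$ answer the request $(\A_k,N_k,\E'_k,F'_k)$ at stage $\A_{k+1}$. So $L_k$ is a term of the exhaustion of $X(\A_k)$. We take $N_k$ large enough for the following.
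\begin{enumerate}[label=(\Roman*)]
\item $L_k$ contains the image of $t_k$, and for $k>0$ properly contains the image of $s_{k-1}$.
\item $f^{\A_k}_{\A_l}(L_k)\supset K^{\A_l}_k$ for each $l\le k$.
\item $N_k$ is a threshold for $\{h_{\A_k}:h\in H(\G)\}$ for each $\G\in F'_k$.
\end{enumerate}
To see (II) is possible, note the continua $f^{\A_k}_{\A_l}(K^{\A_k}_n)$ increase with $n$, lie in $C(\A_l)$ by (a), and have dense union. So they eventually contain any given term of the exhaustion of $X(\A_l)$.

Let $u_k:L_k\to X(\lambda)$ be the embedding whose coordinates at $\A_k,\A_{k+1},\A_{k+2},\ldots$ are
$$x,\quad s_k(x),\quad s_{k+1}s_k(x),\quad\ldots$$
Then $u_{k+1}s_k=u_k$. Put $K^\lambda_k=u_k(L_k)$.

\begin{claim}
The sets $K^\lambda_k$ form an exhaustion, and Conditions (a)--(d) hold at $\lambda$.
\end{claim}

\begin{proof}
The sets strictly increase by (I) and have dense union by (II). For $l\ge k$ the $\A_l$-coordinate of each point of $K^\lambda_k$ lies in $L_l\subset C(\A_l)$. So $K^\lambda_k$ misses every $X(\B)$ with $\B<\lambda$, and in particular is proper. If $z\in X(\lambda)-X(\B)$ then $z_\A\notin X(\B)$ for some $\A>\B$, and so $z_\B\in C(\B)$. This proves (a).

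For (b) fix $k$ and $\E$, and take $l\ge k$ with $\E'_l<\E$. On $K^\lambda_k$ we have $d_\xi<\E$ whenever $\A_l\le\xi<\lambda$. Since $K^\lambda_k$ projects into $L_l$, Condition (b) at $\A_l$ leaves only finitely many exceptions below $\A_l$.

For (c) let $\G\in F'_k$ and $h\in H(\G)$. Then $h_\lambda u_k=u_kh_{\A_k}$ on $L_k$. Together with (III) this gives tameness. The rest of (c) is immediate. Finally $u_kt_k$ answers $R_k$ at stage $\lambda$, which proves (d).
\end{proof}

This finishes the recursion. From now on $X=\varprojlim\{X(\A);f^\A_\B:\B\le\A<\W_1\}$. As before we regard each $X(\A)$ as a subspace of $X$ and each $d_\xi$ as a function on $X$.

\begin{theorem}\label{main}
The continuum $X$ is first countable, chainable and hereditarily indecomposable. It has the following properties.
\begin{enumerate}[label=(\arabic*)]
\item Each countable subset lies in a proper subcontinuum. Hence $X$ has exactly one composant.
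\item Each nondegenerate proper subcontinuum is a metric pseudo-arc.
\item Each homeomorphism between two proper subcontinua extends to a homeomorphism of $X$. Hence $X$ is homogeneous.
\end{enumerate}
\end{theorem}

\begin{proof}
As a surjective limit of pseudo-arcs, $X$ is chainable and hereditarily indecomposable. Condition (a) gives
\begin{equation}
z\in X-X(\A)\quad\Longrightarrow\quad z_\A\in C(\A).\tag{\ddag}
\end{equation}

Suppose $z\in X$ lies in no $X(\A)$. For every $\xi$ we have $z_{\xi+1}\in C(\xi+1)$, so $z_{\xi+1}\notin X(\xi)$ and $d_\xi(z)>0$. Since $\W_1$ is uncountable, there are $\E>0$ and $\xi_0<\xi_1<\cdots$ with each $d_{\xi_k}(z)\ge\E$. Take $\A<\W_1$ above all the $\xi_k$. Then $z_\A$ lies in some $K^\A_n$, which contradicts (b). We conclude
$$X=\bigcup_{\A<\W_1}X(\A).$$
Each $X(\A)$ is proper, and (1) follows.

Let $z\in X(\A)$. Then $z_{\A+1}=z\notin C(\A+1)$. By $(\ddag)$ no other point of $X$ has the same $(\A+1)$-coordinate. Thus $\{z\}$ is a $G_\delta$ set, and by compactness $X$ is first countable.

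A proper subcontinuum meets some $X(\A)$ and is nested with all later stages. It cannot contain them all, so it lies in one of them. This proves (2).

Any two proper subcontinua are therefore proper subcontinua of a common $X(\G)$. By (P2) a homeomorphism between them extends to some $h\in H(\G)$. By (c) the maps $h_\A$, for $\A>\G$, induce a homeomorphism of $X$ that extends $h$. This proves (3). Homogeneity is the case of two singletons.
\end{proof}

\section{The Joining Lemma}\label{strings}

We now supply the proof of Lemma \ref{join}. Nothing here depends on the recursion. The pseudo-arc $Y$ will be an inverse limit of spaces of the following kind.

\begin{definition}
A \textit{string} is a metric continuum $S=P_0\cup\cdots\cup P_m$, with $m\ge1$, whose \textit{pieces} $P_k$ are pseudo-arcs. Consecutive pieces meet in a single point, called a \textit{node}. Other pairs of pieces are disjoint. For $0<k<m$ the two nodes of $P_k$ lie in different composants of $P_k$. The \textit{spine} $\sigma(S)$ is the set of subcontinua that contain a node and lie in one piece.
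\end{definition}

Strings are chainable by (P1). In the Hausdorff metric the spine is an arc. It starts at $P_0$, shrinks to the first node, grows to $P_1$, shrinks to the second node, and continues in this way to $P_m$.

Call a map between arcs \textit{simple} to mean its domain is a finite union of subarcs, on each of which it is constant or injective.

\begin{definition}
A map $f:T\to S$ of strings is a \textit{morphism} to mean it sends the last piece homeomorphically onto the last piece, and there is a simple surjection $\phi:\sigma(T)\to\sigma(S)$, called a \textit{shadow}, such that
\begin{enumerate}[label=(M\arabic*)]
\item $f(M)\subset\phi(M)$ for each $M\in\sigma(T)$;
\item $f$ sends $M$ homeomorphically onto $\phi(M)$ unless $\phi$ is constant near $M$.
\end{enumerate}
A morphism is \textit{anchored} to mean it also sends the first piece homeomorphically onto the first piece.
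\end{definition}

Morphisms are surjective, because each value of $\phi$ is taken at a point near which $\phi$ is not constant. A composition of morphisms is a morphism, with the composite shadow. Indeed if $\phi\psi$ is not constant near $M$, then $\psi$ is not constant near $M$ and $\phi$ is not constant near $\psi(M)$. By (M1) a shadow sends the last piece to the last piece, and in the anchored case the first to the first.

The next claim turns a path of continua into a string.

\begin{claim}\label{path}
Let $N(t)$, for $0\le t\le1$, be a continuous path of subcontinua of a metric space $E$. Suppose $N$ is piecewise strictly monotone under inclusion, each $N(t)$ is a pseudo-arc or a point, and $N(0)$ and $N(1)$ are nondegenerate. There are a string $Z$ with at least three pieces, a map $e:Z\to E$, and a simple order-preserving surjection $\tau:\sigma(Z)\to[0,1]$, such that each $e(M)\subset N(\tau(M))$. Moreover $e$ sends $M$ homeomorphically onto $N(\tau(M))$ if $M$ is the first or last piece, or if $\tau$ is not constant near $M$.
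\end{claim}

\begin{proof}
Take $0=t_0<\cdots<t_m=1$ with $N$ strictly monotone on each $[t_{k-1},t_k]$. Write $N_k=N(t_k)$. Choose $z_k\in N_k$ outside any composant of $N_k$ that contains a smaller neighbour $N_{k\pm1}$. For $1\le k\le m$ let $P_k$ be the larger of $N_{k-1}$ and $N_k$. Then $z_{k-1}$ and $z_k$ lie in different composants of $P_k$. Put $P_0=N_0$ and $P_{m+1}=N_m$. Form $Z$ from disjoint copies of the $P_k$ by joining $P_k$ to $P_{k+1}$ at $z_k$. Let $e$ be the inclusion on each piece.

The copies in $P_k$ of the continua $N(t)$, for $t_{k-1}\le t\le t_k$, form a subarc of $\sigma(Z)$. On this subarc let $\tau$ be the parameter $t$. Between the $k$th subarc and the next, the spine shrinks from a copy of $N_k$ to $z_k$ and grows to another copy of $N_k$. Put $\tau=t_k$ there. Do the same before the first subarc and after the last.
\end{proof}

Let $f_1:T_1\to E$ and $f_2:T_2\to E$ be maps from strings to a metric space. Call subcontinua $M_1\subset T_1$ and $M_2\subset T_2$ \textit{matched} to mean $f_1|M_1$ and $f_2|M_2$ are embeddings with the same image.

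\begin{definition}
A \textit{coupling} of $f_1$ and $f_2$ is a pair of surjective maps $M_l:[0,1]\to\sigma(T_l)$, for $l=1,2$, as follows. Both $M_l(0)$ are nondegenerate. The $M_l(1)$ are the last pieces and are matched. Finally $[0,1]$ is a finite union of nondegenerate closed intervals, each of one of two kinds.
\begin{enumerate}[label=(\Alph*)]
\item Both paths are injective on the interval, and $M_1(t)$ and $M_2(t)$ are matched throughout.
\item One path $M_l$ is injective on the interval and the other has a constant value $M$. The map $f_{3-l}$ is injective on $M$, and $f_l(M_l(t))\subset f_{3-l}(M)$ throughout.
\end{enumerate}
The coupling is \textit{anchored} to mean the $M_l(0)$ are the first pieces and are matched.
\end{definition}

\begin{claim}\label{couple}
If $f_1$ and $f_2$ have a coupling, there are a string $Z$ and morphisms $g_l:Z\to T_l$ with $f_1g_1=f_2g_2$. An anchored coupling gives anchored morphisms.
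\end{claim}

\begin{proof}
Put $N(t)=\{(x,y)\in M_1(t)\times M_2(t):f_1(x)=f_2(y)\}$. On any of the given intervals where $M_l$ is injective, $N(t)$ projects homeomorphically onto $M_l(t)$. Subdivide so that each moving path is strictly monotone under inclusion. In kind (A) the two paths then move in the same direction, because they are matched. It follows that $N$ satisfies the hypotheses of Claim \ref{path}. Take the resulting $Z,e,\tau$ and let $g_1,g_2$ be the coordinates of $e$.

We check $M_l\tau$ is a shadow for $g_l$. Property (M1) is clear. Suppose $M_l\tau$ is not constant near $M$. Then $\tau$ is not constant near $M$, and $t=\tau(M)$ belongs to an interval on which $M_l$ is injective. So both $M\to N(t)$ and $N(t)\to M_l(t)$ are homeomorphisms. This is (M2). The assertions about end pieces follow from their being matched.
\end{proof}

\begin{claim}\label{amalg}
Let $f_1:T_1\to S$ be a morphism and $f_2:T_2\to S$ an anchored morphism. There are morphisms $g_l:Z\to T_l$ with $f_1g_1=f_2g_2$ and $g_2$ anchored. If $f_1$ is anchored we can take $g_1$ anchored too.
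\end{claim}

\begin{proof}
Let $\phi_l$ be a shadow for $f_l$. First suppose $f_1$ is anchored. In each $\sigma(T_l)$ collapse the finitely many maximal subarcs on which $\phi_l$ is constant. The induced maps to $\sigma(S)$ are piecewise strictly monotone and preserve both ends. By (P5) two climbers can cross the collapsed arcs, from first end to last, while keeping the same image in $\sigma(S)$.

Divide the journey at the finitely many times when a climber turns or stands at a collapsed point. Each stretch between these times lifts to the spines. By (M2) the lift, with its endpoints, is of kind (A).

At a dividing time a climber may arrive at one end of a collapsed subarc and depart from the other. At the start we regard the first pieces as the arrival positions, and at the finish we regard the last pieces as the departure positions. Every arrival or departure position is sent homeomorphically onto the common value of the shadows. So we can let the climbers cross their collapsed subarcs one at a time. By (M1) each crossing is of kind (B). The result is an anchored coupling, and Claim \ref{couple} applies.

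For general $f_1$ choose $M\in\sigma(T_1)$ such that $\phi_1(M)$ is the first piece of $S$ and $\phi_1$ is not constant near $M$. Consider the path in $\sigma(T_1)$ that runs from $M$ to the first piece and then to the last. Claim \ref{path} turns it into a morphism $e:T_1'\to T_1$ that sends the first piece homeomorphically onto $M$. By (M2) the morphism $f_1e$ is anchored. Apply the first case to $f_1e$ and $f_2$.
\end{proof}

The next claim will make the limit hereditarily indecomposable.

\begin{claim}\label{crook}
For each string $S$ and $\E>0$ there is an anchored morphism $e:Z\to S$ with this property: whenever subcontinua $D,D'\subset Z$ meet, one of $e(D),e(D')$ lies in the $\E$-neighbourhood of the other.
\end{claim}

\begin{proof}
By (P6) there is a piecewise injective path $N$ in $\sigma(S)$, from first piece to last, with the crookedness property of (P6) for $\E$ and the Hausdorff metric. Take $Z,e,\tau$ from Claim \ref{path}. Then $e$ is an anchored morphism with shadow $N\tau$.

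A subcontinuum of $Z$ has connected intersection with each piece. So a subcontinuum without a node is terminal, and we may assume $D$ and $D'$ both contain nodes. Then $D$ is the union of the members of $\sigma(Z)$ that it contains, and these form a closed interval $I$ of the spine. Define $I'$ likewise. Some piece $P$ meets $D\cap D'$, and the smaller of $D\cap P$ and $D'\cap P$ belongs to both $I$ and $I'$. Hence the intervals $J=\tau(I)$ and $J'=\tau(I')$ meet.

We have $e(D)\subset\bigcup_{t\in J}N(t)$. Equality holds if $J$ is nondegenerate, since then each $t\in J$ has a preimage in $I$ near which $\tau$ is not constant. The same goes for $D'$.

If $J$ and $J'$ are both nondegenerate, the choice of $N$ gives the result. If only $J=\{t\}$ is degenerate then $e(D)\subset N(t)\subset e(D')$, and the opposite case is symmetric. If $J=J'=\{t\}$ then $e(D)$ and $e(D')$ are intersecting subcontinua of $N(t)$, and so are nested.
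\end{proof}

\begin{proof}[Proof of Lemma \ref{join}]
Write $K=A\cap B$ and choose $v\in K$. Let $S_0$ be the string made of a copy of $A$ followed by a copy of $B$, joined only at $v$. Let $p:S_0\to W$ be the natural map.

For $g\in\mathcal G$ the maps $f_1=gp$ and $f_2=p$ have an anchored coupling. Note $g(K)=K$. Begin with the pairs $(M,g(M))$ as $M$ shrinks from $A$ to $K$ in the first piece. Next let the first coordinate shrink to $v$ and grow to the copy of $K$ in the last piece, while the second waits. Let the second do the same while the first waits. Finish with the pairs $(M,g(M))$ as $M$ grows from $K$ to $B$. Omit the first step if $K=A$ and the last if $K=B$.

For $h\in\mathcal H$ the maps $f_1=hrp$ and $f_2=rp$ also have a coupling. Both take values in $B$ and send the last piece homeomorphically onto $B$. Let the first coordinate run through the whole spine while the second waits at the last piece. Then let the second run to the first piece and back.

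Fix a countable elementary submodel $\mathfrak M$ of a large enough $H(\chi)$ that contains $A,B,W,r,S_0,p,\mathcal G$ and $\mathcal H$. From now on all strings and morphisms belong to $\mathfrak M$. There are only countably many, and by elementarity Claims \ref{couple}--\ref{crook} can be applied among them. We build an inverse sequence $S_0\leftarrow S_1\leftarrow\cdots$, with anchored bonding morphisms $b^m_n$, that has two properties.

\begin{enumerate}[label=(F\arabic*)]
\item For each morphism $u:T\to S_n$ there are arbitrarily large $m$ and morphisms $w:S_m\to T$ with $uw=b^m_n$. If $u$ is anchored then so is $w$.
\item For each $n$ and $\E>0$ some $b^m_n$ has the property in Claim \ref{crook}.
\end{enumerate}

There are countably many tasks, and we schedule them so each is eventually treated. Suppose $S_k$ is the latest string and $n\le k$. To treat $u:T\to S_n$, apply Claim \ref{amalg} to $u$ and $b^k_n$, and use $g_2$ as the next bonding map. Larger $m$ are obtained by composing with later bonding maps. To treat $(n,\E)$, apply Claim \ref{crook} to $S_k$ with a tolerance given by the uniform continuity of $b^k_n$.

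Put $Y=\varprojlim S_n$. It is a nondegenerate chainable metric continuum. By (F2) any two intersecting subcontinua of $Y$ have nested projections to every $S_n$, and so are nested. Thus $Y$ is a pseudo-arc. Define $\pi(y)=p(y_0)$. The limits of the first pieces and of the last pieces are sent homeomorphically by $\pi$ onto $A$ and $B$. Let $i$ and $j$ be the inverses. Their images are disjoint because some $S_n$ has at least three pieces.

Let $(f_1,f_2)$ be one of the pairs coupled above. Claim \ref{couple} gives morphisms $g_1,g_2:Z\to S_0$ with $f_1g_1=f_2g_2$. Apply (F1) to $g_1$ and compose the result with $g_2$. This gives a morphism $w_1:S_{n_1}\to S_0$ with $f_2w_1=f_1b^{n_1}_0$. Put $n_0=0$. Repeated use of (F1) gives $n_1<n_2<\cdots$ and morphisms $w_{k+1}:S_{n_{k+1}}\to S_{n_k}$ with
$$w_kw_{k+1}=b^{n_{k+1}}_{n_{k-1}}\qquad(k\ge1).$$
The odd-numbered $w_k$ induce a map $\Phi:Y\to Y$ and the even-numbered ones induce its inverse. We have $f_2(\Phi(y)_0)=f_1(y_0)$. Every $w_k$ sends last piece onto last piece, so $\Phi$ preserves $j(B)$.

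For $h\in\mathcal H$ this says $r\pi\Phi=hr\pi$. Since $r\pi$ inverts $j$ on $j(B)$, we get $\Phi j=jh$.

For $g\in\mathcal G$ it says $\pi\Phi=g\pi$. Here all the $w_k$ are anchored, so $\Phi$ preserves $i(A)$ as well. Hence $\Phi i=ig$ and $\Phi j=jg$.
\end{proof}

\section{The Weak Cut Structure}

We return to the continuum $X$ of Theorem \ref{main}. Homeomorphisms preserve the relation $[a,b,c]$. In $X$ this is the only obstacle to moving one finite set onto another.

\begin{theorem}\label{finite}
A bijection $\phi:E\to E'$ between finite subsets of $X$ extends to a homeomorphism of $X$ if and only if
$$[a,b,c]\iff[\phi(a),\phi(b),\phi(c)]$$
for all distinct $a,b,c\in E$. In particular the homeomorphisms of $X$ act transitively on ordered pairs of distinct points.
\end{theorem}

\begin{proof}
Necessity is clear. For nonempty finite $E$ write $\langle E\rangle$ for the smallest subcontinuum containing $E$. It exists by hereditary indecomposability and is proper by Theorem \ref{main}(1). By Theorem \ref{main}(3) it is enough to extend $\phi$ to a homeomorphism $\langle E\rangle\to\langle E'\rangle$. We use induction on $|E|$. The case $|E|=1$ is trivial.

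For $|E|>1$ both $\langle E\rangle$ and $\langle E'\rangle$ are pseudo-arcs. The composants of $\langle E\rangle$ divide $E$ into classes $E_1,\ldots,E_n$, and minimality gives $n\ge2$. Distinct $a,c\in E$ lie in different classes exactly when $E\subset\langle\{a,c\}\rangle$. That means $[a,b,c]$ for every $b\in E-\{a,c\}$. Hence the sets $\phi(E_k)$ are the classes of $E'$. By induction $\phi$ extends to homeomorphisms $\langle E_k\rangle\to\langle\phi(E_k)\rangle$. By (P2) these extend to a homeomorphism $\langle E\rangle\to\langle E'\rangle$.

When $|E|=2$ the condition on $\phi$ is vacuous.
\end{proof}

Since $X$ is indecomposable it is nowhere locally connected. So Ungar's theorem does not extend to first countable continua.

In contrast to the example of \cite{And}, every point $p\in X$ is a weak cut point. Indeed for $x\ne p$ each subcontinuum through $x$ that avoids $p$ lies in the nowhere dense continuum $\langle\{x,p\}\rangle$. In the language of \cite{AndNB} the space $X$ has no non-block points. That paper observes this must hold in any hereditarily indecomposable Bellamy continuum.

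Finally we ask how near $X$ comes to being metric. No first countable Bellamy continuum is separable. For such a space would have a countable $\pi$-base. The composant of $x$ would be the union of the components of $x$ in the complements of the $\pi$-base members that miss $x$. These components are nowhere dense, which contradicts the Baire category theorem. However $X$ does share another feature of compact metric spaces. The proof uses the familiar device of families of bounded order \cite{BS}.

\begin{theorem}\label{hilbert}
$X$ is homeomorphic to a weakly compact subset of the Hilbert space $\ell_2(\W_1)$.
\end{theorem}

\begin{proof}
For each $\xi<\W_1$ choose maps $u_{\xi,k}:X(\xi+1)\to[0,1]$, for $k<\W$, with compact supports disjoint from $X(\xi)$. Choose them to separate any two points that are not both in $X(\xi)$. Regard them as functions on $X$. Two distinct threads first differ at stage $0$ or at a successor stage $\xi+1$, and in the second case their $(\xi+1)$-coordinates are not both in $X(\xi)$. So these functions, together with countably many maps $X(0)\to[0,1]$, separate the points of $X$.

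Fix $(\xi,k)$. There is $m$ with $d_\xi\ge1/m$ on the support of $u_{\xi,k}$. By Claim \ref{ab} this support projects into some $K^\xi_n$. By (b) the number $N$ of ordinals $\eta<\xi$ with $\max d_\eta(K^\xi_n)\ge1/m$ is finite. Sort the functions into countably many groups according to the triple $(k,m,N)$.

At most $N+1$ members of a group are nonzero at any point $z$. For suppose those with indices $\xi_0<\cdots<\xi_l$ are nonzero there. Then each $d_{\xi_i}(z)\ge1/m$, and $z_{\xi_l}$ lies in the continuum $K^{\xi_l}_n$ chosen for $(\xi_l,k)$. Thus $l\le N$.

Make each function from $X(0)$ a group by itself, with $N=0$. Number the groups, and multiply the members of the $q$th group by $2^{-q}/(N+1)$. The resulting functions are the coordinates of a bounded injection $X\to\ell_2(\W_1)$. It is continuous in each coordinate and hence weakly continuous. By compactness it is an embedding.
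\end{proof}

\begin{thebibliography}{99}

\bibitem{And} D. Anderson, \textit{Indecomposable continuum with a strong non-cut point}, arXiv:2007.09711.

\bibitem{AndNB} D. Anderson, \textit{Continuum without non-block points}, arXiv:2007.09168.

\bibitem{BK} H. Becker and A. S. Kechris, \textit{The Descriptive Set Theory of Polish Group Actions}, Cambridge University Press, 1996.

\bibitem{Bellamy} D. P. Bellamy, \textit{Indecomposable continua with one and two composants}, Fund. Math. 101 (1978), 129--134.

\bibitem{BS} Y. Benyamini and T. Starbird, \textit{Embedding weakly compact sets into Hilbert space}, Israel J. Math. 23 (1976), 137--141.

\bibitem{Bing48} R. H. Bing, \textit{A homogeneous indecomposable plane continuum}, Duke Math. J. 15 (1948), 729--742.

\bibitem{Bing51} R. H. Bing, \textit{Concerning hereditarily indecomposable continua}, Pacific J. Math. 1 (1951), 43--51.

\bibitem{Blass} A. Blass, \textit{Near coherence of filters II}, Trans. Amer. Math. Soc. 300 (1987), 557--581.

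\bibitem{HO} L. C. Hoehn and L. G. Oversteegen, \textit{A complete classification of homogeneous plane continua}, Acta Math. 216 (2016), 177--216.

\bibitem{IS} T. Irwin and S. Solecki, \textit{Projective Fra\"iss\'e limits and the pseudo-arc}, Trans. Amer. Math. Soc. 358 (2006), 3077--3096.

\bibitem{Kubis} W. Kubi\'s, \textit{Fra\"iss\'e sequences: category-theoretic approach to universal homogeneous structures}, Ann. Pure Appl. Logic 165 (2014), 1755--1811.

\bibitem{Lehner} G. R. Lehner, \textit{Extending homeomorphisms on the pseudo-arc}, Trans. Amer. Math. Soc. 98 (1961), 369--394.

\bibitem{Lewis} W. Lewis, \textit{Stable homeomorphisms of the pseudo-arc}, Canad. J. Math. 31 (1979), 363--374.

\bibitem{LewisS} W. Lewis, \textit{The pseudo-arc}, Bol. Soc. Mat. Mexicana (3) 5 (1999), 25--77.

\bibitem{Maz} S. Mazurkiewicz, \textit{Sur les continus ind\'ecomposables}, Fund. Math. 10 (1927), 305--310.

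\bibitem{Smith2} M. Smith, \textit{A hereditarily indecomposable Hausdorff continuum with exactly two composants}, Topology Proc. 9 (1984), 123--143.

\bibitem{SmithP} M. Smith, \textit{On nonmetric pseudo-arcs}, Topology Proc. 10 (1985), 385--397.

\bibitem{Ungar} G. S. Ungar, \textit{On all kinds of homogeneous spaces}, Trans. Amer. Math. Soc. 212 (1975), 393--400.

\bibitem{Whit} J. V. Whittaker, \textit{A mountain-climbing problem}, Canad. J. Math. 18 (1966), 873--882.

\end{thebibliography}

\end{document}
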